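\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Theorem}

\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\POC}{\mathrm{PoC}}

\title{A Short Proof for the Price of Competition in the Ranking Duel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{ranking duel} of Immorlica, Kalai, Lucier, Moitra, Postlewaite, and Tennenholtz~\cite{duel11}, two players each order $n$ webpages, and the one who ranks a randomly requested webpage higher wins. The \emph{price of competition} is the fraction of the optimal welfare that the user is guaranteed under a minimax strategy. The main theorem of Dehghani, Hajiaghayi, Mahini, and Seddighin~\cite{poc16} shows that this fraction is at least $0.612$ for linear valuation functions and $n\ge 10$. Their proof goes through a factor-revealing linear program and a numerical dual solution.

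We give a proof of about one page, with no computation, that the price of competition is at least $3/4$. It holds for every $n$ and every non-negative valuation function. An instance with three webpages gives the upper bound $5/6\approx 0.833$ for linear valuation functions. The same instance shows that $3/4$ is tight for general valuation functions, where the previous lower bound was $1/4$.
\end{abstract}

\section{Introduction}

A supplier who wants to beat a rival need not offer what is best for the consumer. Immorlica et al.~\cite{duel11} exhibited this effect in competitions between algorithms and asked how much performance it costs. Dehghani et al.~\cite{poc16} showed that for competing rankings the loss is only a constant factor. The purpose of this paper is to give a short explanation of their theorem.

\medskip
{\bf Dueling games.}
In a dueling game, two players each commit to a solution, knowing only the distribution of a user's request. The request is then drawn, and the player whose solution serves it better wins. The margin of victory matters to the user but not to the players. A player may therefore accept a heavy loss on one request in exchange for narrow wins on several others.

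\medskip
{\bf Price of competition.}
The game is zero-sum, so in an equilibrium both players use minimax strategies. The price of competition, introduced in~\cite{poc16}, compares the user's expected value under the worst such strategy with the value that a social planner could provide.

\subsection{Our results}

{\bf Ranking duel:}
Here the requests are $n$ webpages, and webpage $a$ is requested with probability $p_a$. A solution is an ordering, and the user has value $f(i)$ for finding her webpage at position $i$. The main theorem of~\cite{poc16} (Theorem~1 there) states that for non-negative linear $f$ the price of competition is at least $0.612$ when $n\ge10$, and is at most $0.833$ in the worst case. We prove it in the following form.

\begin{result}\label{res:linear}
For every $n$, every ranking duel with a non-negative linear valuation function has price of competition at least $3/4$. There is such a duel with price of competition at most $5/6$.
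\end{result}

The arXiv version of~\cite{poc16} states its upper bound without giving an instance. We read the figure $0.833$ as $5/6$ to three decimals, and we claim no upper bound below $5/6$ in the linear case.

The proof of the lower bound has three steps. First, we let two webpages trade a little probability between two positions, which cannot beat a minimax strategy. Second, a telescoping sum turns this into the main structural property: if webpage $b$ ever receives value $t$, then webpage $a$ receives less than $t$ with probability at most $p_b/p_a$. Third, we apply this property at each threshold of value and finish with the inequality $q+(1-q)^2\ge 3/4$.

The same property improves the bound of $3$ in~\cite[Theorem~2]{poc16} for the cost minimization version.

\begin{result}\label{res:cost}
In a ranking duel with a non-negative linear cost function, the social cost of every minimax strategy is at most twice the optimum.
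\end{result}

{\bf General valuation functions:}
For arbitrary $f$, a separate argument in~\cite[Theorem~4]{poc16} gives the lower bound $1/4$. Our three steps never use linearity, and they give the exact constant.

\begin{result}\label{res:general}
Every ranking duel with a non-negative valuation function has price of competition at least $3/4$. No larger constant holds, even for strictly decreasing valuation functions.
\end{result}

\subsection{Related work}

Dehghani et al.~\cite{poc16} give the only earlier proof of the main theorem that we know of. They swap two webpages inside one ordering in the support of a minimax strategy (Lemma~3.7 there). By a greedy selection of disjoint intervals, they deduce that $b$ precedes $a$ with probability at most $2p_b/p_a$ (Lemma~3.8 there). They then average over sets of $k$ webpages, relax the resulting nonlinear program to a linear one, and tabulate a dual solution for $k=10$. A computer calculation raises their bound to $0.637$ for $n\ge100$.

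We take two ideas from their paper. Our Lemma~\ref{lem:swap} is their swap inequality, extended to two positions that need not come from the same ordering. Splitting a valuation function into thresholds is the idea of their 0-1 principle. We prove both in the form we need. The new ingredients are Lemma~\ref{lem:key} and the count in Theorem~\ref{thm:main}. They replace the interval selection, the averaging, and the mathematical programs.

Immorlica et al.~\cite{duel11} represent mixed strategies of the ranking duel by doubly stochastic matrices in order to compute equilibria. We use their representation, in which Lemma~\ref{lem:swap} is the usual exchange condition for an optimal assignment. Kavitha, Mestre, and Nasre~\cite{kmn11} take a similar view of popular mixed matchings. Minimax strategies of the ranking duel are a weighted version of these, with webpages as applicants who agree on the order of the positions.

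Ahmadinejad et al.~\cite{blotto16} and Beaglehole et al.~\cite{sampling} give further algorithms for equilibria of dueling games. Kempe and Lucier~\cite{kl14} study welfare in a different model of competing search engines.

\section{Model}

\subsection{Dueling games}

We follow the model of~\cite{duel11,poc16}. A dueling game has a finite set $\Omega$ of requests, a distribution $p$ on $\Omega$, a finite set $S$ of pure strategies, and a value $v_a(s)\ge0$ for each $a\in\Omega$ and $s\in S$. The payoff of a mixed strategy $\y$ against a mixed strategy $\x$ is
\[
u(\y,\x)=\sum_{a\in\Omega}p_a\Bigl(\Pr[v_a(s')>v_a(s)]-\Pr[v_a(s')<v_a(s)]\Bigr),
\]
where $s'\sim\y$ and $s\sim\x$ are independent. Since $u$ is antisymmetric, the game has value zero. Thus $\x$ is a {\bf minimax strategy} if and only if
\begin{equation}\label{eq:minimax}
u(\y,\x)\le 0=u(\x,\x)\qquad\text{for every }\y.
\end{equation}

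\begin{definition}
{\bf Social welfare and price of competition:}
The social welfare of $\x$ is $\SW(\x)=\sum_a p_a\,E_{s\sim\x}[v_a(s)]$. When the optimal welfare is positive, the price of competition is
\[
\POC=\frac{\min\{\SW(\x):\x\text{ is minimax}\}}{\max_{s\in S}\SW(s)}.
\]
\end{definition}

In the cost minimization version, values are replaced by costs and the lower cost wins. The social cost $\SC(\x)$ is the user's expected cost under $\x$.

\subsection{Ranking duel}

In the ranking duel, $\Omega=\{1,\dots,n\}$ and a pure strategy is a permutation $\pi$ that puts webpage $a$ at position $\pi(a)$. The values are $v_a(\pi)=f(\pi(a))$ for a valuation function $f:\{1,\dots,n\}\to\mathbb{R}_{\ge0}$. The linear case is $f(i)=c(n-i)+d$ with $c,d\ge0$. In general we do not assume that $f$ is monotone or injective.

For a mixed strategy $\x$, let $x_{ai}=\Pr_{\pi\sim\x}[\pi(a)=i]$. This matrix is doubly stochastic: its entries are non-negative, and each row and column sums to $1$. The Birkhoff--von Neumann theorem~\cite{birkhoff} states that every doubly stochastic matrix is a convex combination of permutation matrices. Hence every such matrix comes from a mixed strategy.

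\section{Price of competition in the ranking duel}

\subsection{Welfare maximization ranking duel}

Fix a strategy $\x$, draw $\pi\sim\x$, and let $V_a=f(\pi(a))$. We say that webpage $a$ \emph{attains} the value $t$ if $\Pr[V_a=t]>0$. Define
\[
g_a(t)=p_a\bigl(\Pr[V_a<t]+\Pr[V_a\le t]\bigr).
\]
An opponent who gives value $t$ to webpage $a$ earns $p_a(\Pr[V_a<t]-\Pr[V_a>t])=g_a(t)-p_a$ from that webpage. Therefore
\begin{equation}\label{eq:payoff}
u(\y,\x)=\sum_{a,i}y_{ai}\,g_a(f(i))-1 .
\end{equation}

\begin{lemma}\label{lem:swap}
Let $\x$ be minimax. If webpage $a$ attains $s$ and webpage $b$ attains $t$, then
\[
g_a(t)-g_b(t)\le g_a(s)-g_b(s).
\]
\end{lemma}

\begin{proof}
Assume $a\ne b$ and $s\ne t$, since otherwise the two sides are equal. Choose positions $i,j$ with $f(i)=s$, $f(j)=t$, and $\epsilon=\min\{x_{ai},x_{bj}\}>0$. Subtract $\epsilon$ from $x_{ai}$ and $x_{bj}$, and add $\epsilon$ to $x_{aj}$ and $x_{bi}$. The new matrix is doubly stochastic, so it comes from a strategy $\y$. By \eqref{eq:minimax} and \eqref{eq:payoff},
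\[
0\ge u(\y,\x)-u(\x,\x)=\epsilon\bigl(g_a(t)+g_b(s)-g_a(s)-g_b(t)\bigr).\qedhere
\]
\end{proof}

The next lemma is the only property of minimax strategies that our lower bound needs.

\begin{lemma}\label{lem:key}
Let $\x$ be minimax. If webpage $b$ attains $t$, then for every webpage $a$,
\[
p_a\Pr[V_a<t]\le p_b .
\]
\end{lemma}

\begin{proof}
Let $t_1<\dots<t_m$ be the distinct values of $f$. Put $H_0=0$ and
\[
H_j=p_a\Pr[V_a\le t_j]-p_b\Pr[V_b\le t_j],
\qquad\text{so that}\qquad
H_j+H_{j-1}=g_a(t_j)-g_b(t_j).
\]
Let $\lambda$ be the maximum of $g_a-g_b$ over the values that $b$ attains.
\begin{itemize}
\item If $H_j<H_{j-1}$, then $b$ attains $t_j$, so $H_j+H_{j-1}\le\lambda$.
\item If $H_j>H_{j-1}$, then $a$ attains $t_j$, so $H_j+H_{j-1}\ge\lambda$ by Lemma~\ref{lem:swap}.
\end{itemize}
Hence $H_j^2-H_{j-1}^2\ge\lambda(H_j-H_{j-1})$ for every $j$. Telescoping gives $H_j^2\ge\lambda H_j$, so every positive $H_j$ is at least $\lambda$.

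Now write $t=t_k$. Since $b$ attains $t_k$, we have $H_k+H_{k-1}\le\lambda$. Thus $H_k$ and $H_{k-1}$ cannot both be positive, and
\[
0\ge\min\{H_{k-1},H_k\}\ge p_a\Pr[V_a<t]-p_b.\qedhere
\]
\end{proof}

Informally, if webpage $a$ misses the good positions a $1-q$ fraction of the time, then every webpage that takes its place is at least $1-q$ times as likely as $a$. The user therefore keeps a $q+(1-q)^2$ fraction of what $a$ would have contributed. The following proof makes this precise.

\begin{theorem}\label{thm:main}
For every minimax strategy $\x$ and every permutation $\sigma$, we have $\SW(\x)\ge\frac34\SW(\sigma)$.
\end{theorem}

\begin{proof}
Let $M=\max_i f(i)$ and fix a threshold $\alpha\in[0,M]$. Put
\[
q_a=\Pr[V_a\ge\alpha],\qquad A=\{a: f(\sigma(a))\ge\alpha\}.
\]
Every permutation gives value at least $\alpha$ to exactly $|A|$ webpages, so $\sum_a q_a=|A|\ge1$. Among the webpages with $q_b>0$, choose $b$ with the smallest $p_b$. This webpage attains some $t\ge\alpha$, so Lemma~\ref{lem:key} gives $p_b\ge p_a\Pr[V_a<t]\ge p_a(1-q_a)$ for every $a$. Therefore
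\[
\sum_{a\notin A}p_aq_a\;\ge\;p_b\sum_{a\notin A}q_a\;=\;p_b\sum_{a\in A}(1-q_a)\;\ge\;\sum_{a\in A}p_a(1-q_a)^2 .
\]
Add $\sum_{a\in A}p_aq_a$ to both sides. Since $q+(1-q)^2=\frac34+(q-\frac12)^2$, we obtain
\[
\sum_a p_a\Pr[V_a\ge\alpha]\;\ge\;\frac34\sum_{a:\,f(\sigma(a))\ge\alpha}p_a .
\]
Integrating over $\alpha\in[0,M]$ turns the left side into $\SW(\x)$ and the right side into $\frac34\SW(\sigma)$.
\end{proof}

This proves the lower bounds in Theorems~\ref{res:linear} and~\ref{res:general}. A single instance gives both upper bounds.

\begin{proposition}\label{prop:example}
Let $n=3$, $p=(\frac25,\frac25,\frac15)$, and $f(1)>f(2)>f(3)=0$. Then
\[
\POC\le\frac{2f(1)+f(2)}{2f(1)+2f(2)}.
\]
This ratio equals $5/6$ for $f(i)=3-i$, and it tends to $3/4$ as $f(2)/f(1)\to1$.
\end{proposition}

\begin{proof}
Let $\x$ put webpage $3$ in the middle, and put webpages $1$ and $2$ at the two ends in uniformly random order. At positions $i=1,2,3$, the values of $g_3(f(i))$ are $\frac25,\frac15,0$. The values of $g_1(f(i))=g_2(f(i))$ are $\frac35,\frac25,\frac15$, each larger by $\frac15$. By \eqref{eq:payoff}, every permutation has payoff $(\frac25+\frac15+0)+2\cdot\frac15-1=0$ against $\x$, so $\x$ is minimax. Its welfare is $(2f(1)+f(2))/5$, while the identity permutation has welfare $(2f(1)+2f(2))/5$.
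\end{proof}

\subsection{Cost minimization ranking duel}

We now derive Theorem~\ref{res:cost} from Lemma~\ref{lem:key}.

\begin{theorem}
Suppose position $i$ costs $c(i-1)+d$, where $c,d\ge0$. Then $\SC(\x)\le2\,\SC(\sigma)$ for every minimax strategy $\x$ and every permutation $\sigma$.
\end{theorem}

\begin{proof}
If $c=0$, all strategies have the same cost, so let $c>0$. Number the webpages so that $p_1\ge\dots\ge p_n$. Since $\pi(a)-1$ counts the webpages that precede $a$, every strategy $\y$ satisfies
\[
\SC(\y)=d+c\sum_{a<b}\Bigl(p_a\Pr_{\pi\sim\y}[\pi(b)<\pi(a)]+p_b\Pr_{\pi\sim\y}[\pi(a)<\pi(b)]\Bigr).
\]
For $\y=\sigma$, each summand is at least $p_b$. It remains to show that for $\y=\x$ each summand is at most $2p_b$. The players' payoffs are those of the welfare maximization duel with $f(i)=n-i$, so $\x$ is minimax there too. Applying Lemma~\ref{lem:key} to the largest value $t$ that $b$ attains gives
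\[
p_a\Pr_{\pi\sim\x}[\pi(b)<\pi(a)]\le p_a\Pr[V_a<t]\le p_b .
\]
The other term of the summand is also at most $p_b$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{blotto16}
A.~Ahmadinejad, S.~Dehghani, M.~Hajiaghayi, B.~Lucier, H.~Mahini, and S.~Seddighin.
From duels to battlefields: Computing equilibria of Blotto and other games.
In \emph{AAAI}, 2016. arXiv:1603.00119.

\bibitem{sampling}
D.~Beaglehole, M.~Hopkins, D.~Kane, S.~Liu, and S.~Lovett.
Sampling equilibria: Fast no-regret learning in structured games.
arXiv:2201.10758, 2022.

\bibitem{birkhoff}
G.~Birkhoff.
Tres observaciones sobre el \'algebra lineal.
\emph{Univ. Nac. Tucum\'an Rev. Ser. A}, 5:147--151, 1946.

\bibitem{poc16}
S.~Dehghani, M.~Hajiaghayi, H.~Mahini, and S.~Seddighin.
Price of competition and dueling games.
In \emph{ICALP}, LIPIcs 55, pages 21:1--21:14, 2016.
Statement numbers refer to arXiv:1605.04004.

\bibitem{duel11}
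N.~Immorlica, A.~T. Kalai, B.~Lucier, A.~Moitra, A.~Postlewaite, and M.~Tennenholtz.
Dueling algorithms.
In \emph{STOC}, 2011. arXiv:1101.2883.

\bibitem{kmn11}
T.~Kavitha, J.~Mestre, and M.~Nasre.
Popular mixed matchings.
\emph{Theoretical Computer Science}, 412:2679--2690, 2011.

\bibitem{kl14}
D.~Kempe and B.~Lucier.
User satisfaction in competitive sponsored search.
In \emph{WWW}, 2014. arXiv:1310.4098.

\end{thebibliography}

\end{document}
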